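\documentclass{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{rrule}{Rule}{\bfseries}{\rmfamily}
\newcommand{\ghw}{\mathrm{ghw}}
\newcommand{\fhw}{\mathrm{fhw}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Generalised and Fractional Hypertree Width Without a Rank Bound:
FPT Algorithms and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that deciding whether a hypergraph has generalised, or fractional,
hypertree width at most $k$ is fixed-parameter tractable (FPT) in $k$ and the
maximum degree. The only exact FPT algorithms known so far, due to Lanzinger,
Razgon and Unterberger, need the rank as a further parameter. We also prove that
the degree cannot be dropped instead: both problems are W[2]-hard on graphs.
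Together, these results determine the parameterized complexity of both widths on
every class of hypergraphs defined by excluding a complete bipartite subgraph from
the incidence graph.
\end{abstract}

\section{Introduction}

A hypergraph $H$ has \emph{generalised hypertree width} $\ghw(H)\le k$ if it has a
tree decomposition in which every bag is covered by at most $k$ edges. It has
\emph{fractional hypertree width} $\fhw(H)\le k$ if the same holds for fractional
edge covers of weight at most $k$. Given such a decomposition, a conjunctive query
or constraint satisfaction problem with hypergraph $H$ can be solved in polynomial
time, with an exponent governed by $k$~\cite{GLS,GM}. The exact value of the width
therefore matters. For treewidth, the exact value can be found in time
$f(k)\cdot n$~\cite{Bod}. In contrast, deciding $\ghw(H)\le2$ or $\fhw(H)\le2$ is
NP-hard~\cite{GLPR1}.

The standard way around this hardness is to restrict how edges intersect. In a
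\emph{$(c,d)$-hypergraph}, any $c$ distinct edges have at most $d$ common vertices.
Equivalently, the incidence graph has no $K_{c,d+1}$ with its $c$ nodes on the side
of the edges. The cases $d=0$, $c=1$ and $c=2$ are known as bounded degree, bounded
rank and bounded intersection. Gottlob, Lanzinger, Pichler and
Razgon~\cite{GLPR1,GLPR2} showed that both widths can be checked in polynomial time
for fixed $c$, $d$ and $k$. Their exponent grows with $k$, and they asked which
restrictions give fixed-parameter tractability~\cite{GLPR2}.

The first answers were approximation algorithms. Razgon~\cite{Raz} gave one for
bounded rank. For $(2,d)$-hypergraphs, Lanzinger and Razgon~\cite{LR} obtained
generalised width $O(k^2(k+d))$ in FPT time. Korchemna et al.~\cite{KLSSX}
obtained, in polynomial time, fractional width $O(dk^2\log k)$ for
$(2,d)$-hypergraphs and $O(\Delta k\log k)$ for maximum degree $\Delta$. In 2025,
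Lanzinger, Razgon and Unterberger~\cite{LRU} found the first exact FPT algorithms.
Their parameters are $k$, the degree \emph{and} the rank, and their explicit time
bound is quadruple exponential. This leaves the question whether either extra
parameter can be dropped. The rank bound is a serious limitation. With it, bounded
width implies bounded treewidth, whereas hypertree widths were introduced to handle
large edges. Table~\ref{tab} summarises the exact results.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
\emph{Class} & \emph{Previously} & \emph{This paper}\\\hline
All hypergraphs & NP-hard for $k=2$~\cite{GLPR1} & \\
$(c,d)$-hypergraphs, $c\ge2$, $d\ge1$ & XP~\cite{GLPR1,GLPR2} & W[2]-hard\\
Bounded rank & XP~\cite{GLPR1} & W[2]-hard for rank $2$\\
Bounded degree & XP~\cite{GLPR1} & FPT\\
Bounded rank and degree & FPT~\cite{LRU} & \\\hline
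\end{tabular}
\smallskip
\caption{\label{tab}Deciding $\ghw(H)\le k$ and $\fhw(H)\le k$, with parameter $k$.}
\end{table}

\paragraph{Our Results.}
For hypergraphs of maximum degree $\Delta$ and arbitrary rank, we decide
$\ghw(H)\le k$ in time $2^{2^{(k+1)^{O(\Delta)}}}n^{O(1)}$ and $\fhw(H)\le k$ in
time $f(k,\Delta)\,n^{O(1)}$. The algorithms are deterministic and construct the
decomposition. We then show that both problems are W[2]-hard on simple graphs. So,
unless $\mathrm{FPT}=\mathrm{W[2]}$, they are FPT on $(c,d)$-hypergraphs exactly
when this class has bounded degree.

Our main tool comes from the kernel of Philip, Raman and Sikdar~\cite{PRS} for
\textsc{Dominating Set} on $K_{i,j}$-free graphs. They compare the sizes of common
neighbourhoods with a sequence of geometrically graded thresholds. If a set exceeds
its threshold and no larger set does, then every further vertex sees only a small
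fraction of its common neighbours. We apply this argument twice. Applied to
vertices, it replaces a bag of unbounded size by a small core. Applied to
separators, it shows that minimal separators of small cover number can approach the
boundary of a subproblem in only boundedly many ways, however large that boundary
is.

These two facts let us run a dynamic program in the style of Bodlaender and
Kloks~\cite{BK}. Trunks and typical sequences come from their work and from that of
Lagergren and Arnborg~\cite{LA}. As in~\cite{LRU}, we exploit the additivity of
cover numbers on sets that no edge joins. As in~\cite{LR}, where the link between
$(c,d)$-hypergraphs and~\cite{PRS} is already noted, we use iterative
compression~\cite{RSV}. The hardness proof adapts the tape reconfiguration problem
of Bousquet et al.~\cite{BDMMP}.

\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:main} contains the algorithm and the result for $\ghw$.
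Section~\ref{sec:frac} derives the result for $\fhw$. Section~\ref{sec:hard} proves
the lower bound and the dichotomy, and Section~\ref{sec:end} lists open problems.

\paragraph{Notation.}
Let $H=(V,E)$ be a hypergraph on $n$ vertices, each lying in some edge. The
\emph{degree} of a vertex is the number of edges containing it, and the \emph{rank}
is the largest size of an edge. In the \emph{primal graph} $G$, two vertices are
adjacent if some edge contains both. Adjacency, paths and components refer to $G$.
The \emph{trace} of a set $B$ on a set $e$ is $B\cap e$, and $[m]=\{1,\dots,m\}$.

A \emph{tree decomposition} of a graph assigns a bag $\beta(x)$ to each node $x$ of
a tree, so that adjacent vertices share a bag and the nodes holding any given
vertex form a nonempty subtree. We use three standard facts.
\begin{itemize}
\item Pairwise intersecting subtrees have a common node (the Helly property). So
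every clique lies in a bag, and $H$ and $G$ have the same tree decompositions.
\item The \emph{adhesion} $\beta(x)\cap\beta(y)$ of a tree edge $xy$ meets every
path from a vertex occurring on one side of $xy$ to a vertex occurring on the
other.
\item Traces on a set can only grow as we move towards a bag containing that set.
\end{itemize}

\section{An FPT Algorithm for Hypergraphs of Bounded Degree}\label{sec:main}

We treat a more general problem that captures both widths. Let $H$ have maximum
degree at most $\Delta$, and fix integers $K\ge q\ge1$. A multiset of edges
\emph{$q$-covers} $S\subseteq V$ if each vertex of $S$ lies in at least $q$ of its
members. Let $\rho_q(S)$ be the least size of such a multiset, and call $S$
\emph{cheap} if $\rho_q(S)\le K$. The task is to find a \emph{cheap decomposition},
that is, a tree decomposition all of whose bags are cheap. For $q=1$, one exists if
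and only if $\ghw(H)\le K$.

Subsets of cheap sets are cheap, and every cheap set is covered by at most $K$
edges. If no edge meets both $S$ and $S'$, then
$\rho_q(S\cup S')=\rho_q(S)+\rho_q(S')$. We call a number \emph{small} if it is at
most $2^{(K+1)^{O(\Delta)}}$. A procedure is \emph{fast} if its running time is a
small number times a fixed polynomial in the size of its input. For example, there
is a fast test of whether at most $K$ edges, from a given list, can cover each
vertex a prescribed number of times: branch on the at most $\Delta$ edges at a
vertex whose demand is not yet met.

\subsection{Spans and cores}

\begin{definition}
The \emph{span} $\spn Z$ of $Z\subseteq V$ consists of the vertices that are
covered by every set of at most $K$ edges that covers $Z$.
\end{definition}

Taking spans is a closure operator, so the span of a union depends only on the
spans of its parts. Spans can be computed fast. We have $\spn\emptyset=\emptyset$,
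and $\spn Z\subseteq e$ whenever $Z$ is contained in the edge $e$. Put
$L=1+K+\dots+K^\Delta$. Part~(a) of the next lemma is the threshold argument
of~\cite{PRS}. Bounds of this kind also appear in~\cite{Fra,FPST}.

\begin{lemma}\label{lem:core}
\emph{(a)} If $v_j\notin\spn{\{v_1,\dots,v_{j-1}\}}$ for all $j\in[m]$, then
$m\le L$.

\emph{(b)} If two sets have the same span and one is cheap, then so is the other.
\end{lemma}

\begin{proof}
(a) Let $X_j$ be a set of at most $K$ edges that covers $v_1,\dots,v_{j-1}$ but not
$v_j$. Put $b_{-1}=0$ and $b_p=1+Kb_{p-1}$. We show by induction that every set $U$
of $\Delta-p$ edges has at most $b_p$ common vertices among $v_1,\dots,v_m$. For
$p=-1$ this is the degree bound. For $p\ge0$, let $v_j$ be the last common vertex
of $U$. Then $X_j$ is disjoint from $U$ and covers the earlier common vertices. By
induction, each of its edges contains at most $b_{p-1}$ of them. The case
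$p=\Delta$ gives $m\le b_\Delta=L$.

(b) Let $X$ be a multiset of at most $K$ edges that $q$-covers $Z$. If $v$ lies in
fewer than $q$ members of $X$, then the members that miss $v$ still cover $Z$, so
$v\notin\spn Z$. Hence $X$ also $q$-covers $\spn Z$. \qed
\end{proof}

By (a), a chain of spans has at most $L$ strict inclusions. Now scan a set $S$ in a
fixed order of $V$, and keep each vertex that is outside the span of those kept so
far. This gives a set $Z\subseteq S$ with $|Z|\le L$ and $\spn Z=\spn S$, which we
call the \emph{core} of $S$.

\subsection{Pieces and their cuts}

Put $\ell=3(K+1)$. The subproblems of our algorithm have the following form.

\begin{definition}
A \emph{piece} is a tuple $P=(Y;Q_1,\dots,Q_\ell)$ with $Q_i\subseteq Y\subseteq V$,
where each $Q_i$ is a possibly empty subset of an edge. Its \emph{boundary} is
$T=\bigcup_iQ_i$, and we require that no vertex of $Y\setminus T$ has a neighbour
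outside $Y$. Its \emph{outside} is $O=(V\setminus Y)\cup T$.
\end{definition}

We fix a piece until Section~\ref{sec:dp}. Call $S\subseteq Y$ \emph{closed} if
$\spn{S\cap e}\cap Y=S\cap e$ for every edge $e$. The sets $\emptyset$ and $Y$ are
closed, and so are intersections of closed sets. Thus each subset of $Y$ has a
least closed superset, its \emph{closure}, which can be computed fast.

A chain of cheap closed sets has at most $KL$ strict inclusions. Indeed, its
largest member is covered by at most $K$ edges, and each strict inclusion enlarges
the span of the trace on one of them.

For $I\subseteq[\ell]$, put $A=\bigcup_{i\in I}Q_i$ and
$A'=\bigcup_{i\notin I}Q_i$. An \emph{$I$-separator} is a subset of $Y$ that meets
every $A$--$A'$ path in $G[Y]$, including one-vertex paths. An \emph{$I$-cut} is a
cheap closed $I$-separator that is inclusion-minimal among closed $I$-separators. A
\emph{cut} is an $I$-cut for some $I$.

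\begin{lemma}\label{lem:list}
Given $I$ and a closed set $W$ covered by at most $\ell$ edges, the $I$-cuts
contained in $W$ can be listed fast, and their number is small.
\end{lemma}

\begin{proof}
Start with $S=\emptyset$. If $S$ is not cheap, abandon it. Otherwise, if it is an
$I$-separator, output it. In the remaining case, take a shortest $A$--$A'$ path in
$G[Y]-S$. This path is induced, so it has at most $2\ell$ vertices in $W$. For each
such vertex $v$, recurse on the closure of $S\cup\{v\}$. The depth is at most
$KL+1$. For each $I$-cut in $W$, some line of the recursion stays inside that cut,
and by minimality outputs it. So the required cuts are the inclusion-minimal
outputs. \qed
\end{proof}

The total number of cuts of a piece need not be bounded in terms of $K$ and
$\Delta$. However, only part of a cut interacts with the outside. The \emph{front}
$S^\circ$ of $S\subseteq Y$ is the set of vertices of $S$ that lie in $T$ or have a
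neighbour in $T\setminus S$. The next lemma is the main step. It plays the role
that the anti-isolation lemma (see~\cite{PW}) plays for cuts of bounded
cardinality.

\begin{lemma}\label{lem:front}
Let $M=(2K+3)\,3^{K+1}$. For each $I$, the $I$-cuts have fewer than $M^{KL+1}$
distinct fronts.
\end{lemma}

\begin{proof}
Suppose that $\mathcal A$ is a set of $M^{KL+1}$ $I$-cuts with distinct fronts.

\smallskip\noindent\emph{Graded thresholds.}
For a cheap closed set $C$, let $r(C)\le KL$ be the largest number of strict
inclusions in a chain of closed sets from $\emptyset$ to $C$. Call $C$
\emph{popular} if at least $M^{KL+1-r(C)}$ members of $\mathcal A$ contain it. The
empty set is popular. Choose a popular $C$ with $r(C)$ maximum. Let $\mathcal B$
consist of the members of $\mathcal A$ containing $C$, and put
$\tau=|\mathcal B|/M\ge1$. For $v\in Y\setminus C$, a member of $\mathcal B$ that
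contains $v$ also contains the closure of $C\cup\{v\}$, which is not popular. So
there are at most $M^{KL-r(C)}\le\tau$ such members:
\begin{equation}\label{eq:spread}
\text{each vertex outside $C$ lies in at most $\tau$ members of $\mathcal B$.}
\end{equation}

\noindent\emph{A walk for each cut.}
If $S\in\mathcal B$ satisfies $S^\circ\subseteq C$, then $S\cap T=C\cap T$ and
hence $S^\circ=C^\circ$. This happens for at most one $S$. For every other $S$,
pick $u\in S^\circ\setminus C$. Put $v=u$ if $u\in T$, and otherwise let $v$ be a
neighbour of $u$ in $T\setminus S$. In both cases $v\in T\setminus C$. By the
symmetry between $A$ and $A'$, we may assume that $v\in A'$ for members
$S_1,\dots,S_N$ of $\mathcal B$, where
$N\ge(|\mathcal B|-1)/2\ge M\tau/3$.

Consider $S_i$ with its vertices $u$ and $v$. Let $D$ be the component of $u$ in
$G[S_i\setminus C]$. The trace of $S_i\setminus D$ on an edge $e$ is $C\cap e$ if
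$e$ meets $D$, and $S_i\cap e$ otherwise. So $S_i\setminus D$ is closed. By
minimality, some $A$--$A'$ path of $G[Y]$ avoids it, and this path must meet $D$.
Let $P_i$ be the possibly empty part of the path before its first vertex in $D$.
From that vertex, follow a shortest path in $G[D]$ to $u$, and then step to $v$ if
$v\ne u$. Call this continuation the \emph{tail} of $i$.

Thus $P_i$ avoids $S_i$, and $P_i$ followed by the tail is an $A$--$A'$ walk. The
tail avoids $C$. It has at most $2K+1$ vertices, because $D$ is covered by at most
$K$ edges.

\smallskip\noindent\emph{Double counting.}
Call $(i,j)\in[N]^2$ \emph{good} if $S_j$ avoids the tail of $i$. By
\eqref{eq:spread}, for each $i$ there are at most $\sigma=(2K+1)\tau$ indices $j$
for which $(i,j)$ is not good. If $(i,j)$ is good, then $S_j$ meets $P_i$. Let
$x_{ij}$ be the last vertex of $P_i$ in $S_j$. Fix a cover of each $S_j$ by at most
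$K$ edges, and let $e_{ij}$ be an edge of this cover containing $x_{ij}$.

Suppose that $(i,j)$, $(h,j)$ and $(i,h)$ are good and that $e_{hj}=e_{ij}$. Then
$x_{ih}$ does not precede $x_{ij}$ on $P_i$. Otherwise we could follow $P_h$ up to
$x_{hj}$, pass to $x_{ij}$ within $e_{ij}$, and continue along $P_i$ and the tail
of $i$. This would be an $A$--$A'$ walk avoiding $S_h$.

For a good pair $(i,j)$, define
\begin{align*}
s_{ij}&=|\{h:(h,j)\text{ is good and }e_{hj}=e_{ij}\}|,\\
r_{ij}&=|\{h:(i,h)\text{ is good and $x_{ih}$ does not precede $x_{ij}$}\}|.
\end{align*}
We have just shown that $s_{ij}\le r_{ij}+\sigma$. For each $j$ we have
$\sum_i1/s_{ij}\le K$, since each edge of the cover of $S_j$ contributes at
most~$1$. Here and below the sums run over good pairs. By averaging, some $i$
satisfies $\sum_j1/(r_{ij}+\sigma)\le K$.

For this $i$, list the $g\ge N-\sigma$ good indices $j$ by the position of $x_{ij}$,
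starting from the end of $P_i$. Since $P_i$ avoids $C$, \eqref{eq:spread} shows
that at most $\tau$ indices share a position. So the $p$-th index in the list has
$r_{ij}\le p+\tau$. Hence
\[
K\ \ge\ \sum_{p=1}^{g}\frac1{p+\tau+\sigma}
\ \ge\ \ln\frac{g+1+\tau+\sigma}{1+\tau+\sigma}
\ \ge\ \ln\frac{N}{(2K+3)\tau}\ \ge\ K\ln3,
\]
a contradiction. \qed
\end{proof}

\subsection{The reduction rules}

A \emph{frame} is a tree of maximum degree three with $\ell$ leaves, numbered
$1,\dots,\ell$, in which each node carries a subset of $Y$ as its bag. A
\emph{branch} is a maximal path whose inner nodes have degree two. Suppressing the
nodes of degree two gives a leaf-numbered tree, the \emph{shape}. A frame is
described by its shape and by the sequence of bags on each of its $2\ell-3$
branches, both ends included. To \emph{stretch} a frame is to repeat some entries
of these sequences in place.

\begin{definition}
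A \emph{trunk} of the piece is a frame that is a subtree of a cheap decomposition
of $G[Y]$, and in which the bag of leaf $i$ contains $Q_i$ for every $i$.
\end{definition}

Trunks are our partial solutions, and each is stored with its decomposition. A
stretched trunk is again a trunk.

\begin{definition}
For $B,B'\subseteq Y$, write $B\preceq B'$ if $B\cup W$ is cheap for every
$W\subseteq O$ for which $B'\cup W$ is cheap. For frames of the same shape, write
$\cX\preceq\cX'$ if they can be stretched to the same tree so that $B\preceq B'$
holds at each node, where $B$ is the bag of $\cX$ and $B'$ that of $\cX'$. Two sets
or frames are \emph{equivalent} if $\preceq$ holds in both directions.
\end{definition}

Note that $B\subseteq B'$ implies $B\preceq B'$. Sets with the same span are
equivalent, by Lemma~\ref{lem:core}(b). Two stretchings of one frame have a common
further stretching: repeat each entry the larger number of times. Hence $\preceq$
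is transitive on frames. The algorithm will never have to test this relation.

Given a trunk, we apply Rule~\ref{r1} exhaustively, then Rule~\ref{r2}
exhaustively, and then Rule~\ref{r3} once. We apply Rule~\ref{r4} exhaustively
after every step. A rule is \emph{correct} if it turns a trunk $\cX$ into a trunk
$\cX'\preceq\cX$.

\begin{rrule}\label{r1}
Choose an edge $e$, and replace every bag $B$ of the decomposition by
$B\cup(\spn{B\cap e}\cap Y)$.
\end{rrule}

Some bag contains $e\cap Y$. The traces on $e$, and so their spans, grow towards
that bag. Hence the nodes holding any vertex still form a subtree. No bag changes
its span, so the rule is correct. When it has no further effect, all bags are
closed.

\begin{rrule}\label{r2}
Let $xy$ be a tree edge of the trunk, and let $I$ be the set of leaves on the side
of $x$. Suppose that the adhesion of $xy$ properly contains an $I$-cut $S$.
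\begin{enumerate}
\item Let $Y_1$ be the union of $S$ and the components of $G[Y]-S$ that meet $A$.
Let $Y_2=S\cup(Y\setminus Y_1)$.
\item Make two copies of the decomposition. Intersect the bags of the first with
$Y_1$ and those of the second with $Y_2$.
\item Join the first copy of $x$ to the second copy of $y$. The new trunk consists
of the $x$-side of the trunk in the first copy and the $y$-side in the second.
\end{enumerate}
\end{rrule}

For every edge $e$, the set $e\cap Y$ lies in $Y_1$ or in $Y_2$. Also,
$Y_1\cap Y_2=S$ lies in both of the joined bags. So we obtain a tree decomposition.
Since $A\subseteq Y_1$ and $A'\subseteq Y_2$, leaf $i$ still contains $Q_i$. The
trunk keeps its tree and all bags are subsets of old ones, so the rule is correct.

The trace of $Y_1$ or $Y_2$ on an edge $e$ is $Y\cap e$ or $S\cap e$. Hence both
sets are closed, and all bags remain closed. Each application shrinks a bag of the
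trunk, and Lemma~\ref{lem:list} finds an application if there is one. The adhesion
of $xy$ is always a cheap closed $I$-separator. So, once the rule no longer
applies, every adhesion of the trunk is a cut.

\begin{rrule}\label{r3}
For each node $x$ of the trunk, create a neighbour $x'$ outside the trunk with the
same bag, and move to $x'$ the other subtrees that hang from $x$ outside the trunk.
Then replace the bag of $x$ by the union of the trunk adhesions at $x$, together
with $Q_i$ if $x$ is leaf $i$.
\end{rrule}

The adhesions of the trunk are retained and its bags can only shrink, so this rule
is correct.

\begin{rrule}\label{r4}
Contract a node outside the trunk into its neighbour towards the trunk if its bag
is a subset of that neighbour's bag. Contract a node that has degree two in the
trunk into a trunk neighbour with the same bag.
\end{rrule}

This rule only undoes stretching of the trunk, so it is correct. It leaves at most
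$n$ nodes outside the trunk. It leaves $O(n)$ nodes on each branch, since a vertex
enters and leaves the bags of a branch at most once.

Call a trunk \emph{reduced} if its decomposition has $O(\ell n)$ nodes and each bag
of the trunk is given as a union of at most three sets, each a cut or some $Q_i$.
We have proved the following.

\begin{lemma}\label{lem:reduce}
From any trunk $\cX$, a reduced trunk $\cX'\preceq\cX$ can be computed fast.
\end{lemma}

\subsection{The number of inequivalent reduced trunks}

Let $B$ be a bag of a reduced trunk. Replace each cut in the union that forms $B$
by its front, and call the resulting union $B^*$. By Lemma~\ref{lem:front}, the
number of possible sets $B^*$, over all reduced trunks of the piece, is small.
Moreover,
\begin{equation}\label{eq:apart}
\text{no edge meets both $B\setminus B^*$ and $O\setminus B^*$.}
\end{equation}
Indeed, a vertex of $B\setminus B^*$ lies in $S\setminus S^\circ$ for one of the
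cuts $S$ forming $B$. So it lies in $Y\setminus T$, and all its neighbours in $O$
lie in $S\cap T\subseteq B^*$.

\begin{lemma}\label{lem:sketch}
From a reduced trunk $\cX$, one can compute fast an equivalent frame with a small
number of nodes, all of whose bags are bags of $\cX$, together with stretchings
that witness the equivalence.
\end{lemma}

We call this frame the \emph{sketch} of $\cX$.

\begin{proof}
We treat each branch $B_1,\dots,B_m$ separately. First we split it into a small
number of intervals, on each of which a single integer orders the bags.

The sets $B_j^*$ are cheap, and their number is small. So we can find a small set
$R_0$ of edges that covers them all. For any edge $e$, the traces $B_j\cap e$ first
grow and then shrink, so their span changes at most $2L$ times. Hence, for any set
$R$ of edges, the branch splits into at most $2L|R|+1$ intervals on which
$\spn{B_j\cap\bigcup R}$ is constant.

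Begin with this splitting for $R=R_0$, and refine it recursively as follows.
Suppose that $\spn{B_j\cap\bigcup R}=U$ throughout an interval. Let $Z$ be the core
of $U$. Obtain $R'$ by adding to $R$ all edges that meet $Z$. By the degree bound,
at most $\Delta L$ edges are added. Split the interval into subintervals on which
$U'=\spn{B_j\cap\bigcup R'}$ is constant. A subinterval with $U'=U$ is
\emph{final}. On each of the others, continue with $R'$ and $U'$. The span grows
strictly with each recursive call, so the depth is at most $L+1$. The number of
final intervals is therefore small.

Consider a final interval with its sets $R'$, $U$ and $Z$. Put
$F_j=B_j\setminus\bigcup R'$ and $a_j=\rho_q(F_j)\in\{0,\dots,K\}$. Let
$W\subseteq O$. The sets $B_j\cup W$ and $F_j\cup Z\cup(W\setminus U)$ have the
same span. No edge meets both $F_j$ and $Z$, by the choice of $R'$. Since
$B_j^*\subseteq B_j\cap\bigcup R'\subseteq U$, \eqref{eq:apart} shows that no edge
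meets both $F_j$ and $W\setminus U$. Therefore
\[
B_j\cup W\text{ is cheap}\iff a_j+\rho_q\bigl(Z\cup(W\setminus U)\bigr)\le K .
\]
So within a final interval, $a_i\le a_j$ implies $B_i\preceq B_j$.

We now shorten each final interval as for typical sequences~\cite{BK,LA}. Suppose
that two non-consecutive entries have values $a\le b$, in either order, and that
all values between them lie in $[a,b]$. Delete the entries between them. The new
sequence is equivalent to the old one. For one direction, fill the vacated
positions with copies of the entry of value $a$. For the other, use the entry of
value $b$. Repeat until no deletion is possible.

Suppose that at least three entries remain. Their values go strictly up and down in
turn. The absolute differences of consecutive values lie in $[K]$. No difference is
at most both of its neighbours, as that would allow a deletion. So the differences
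form a strictly increasing sequence followed by a strictly decreasing one, and at
most $2K+1$ entries remain. The ends of the branch are never deleted, so the
shortened branches fit together into a frame. \qed
\end{proof}

A \emph{table} for the piece is a list of its trunks such that every trunk $\cX$ of
the piece satisfies $\cR\preceq\cX$ for some $\cR$ in the list.

\begin{lemma}\label{lem:prune}
Any table can be converted fast into a table of at most $2^s$ reduced trunks with
their sketches, where $s$ is small.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:reduce} and~\ref{lem:sketch} to each entry. Let $B$ be a bag
of a sketch, and let $Z$ be the core of $B^*$. For $d:Z\to\{0,\dots,q\}$, let
$\pi_B(d)$ be the least size of a multiset of edges that $q$-covers
$B\setminus B^*$ and covers each $z\in Z$ at least $d(z)$ times. Values above $K$
are recorded as $K+1$. The \emph{key} of $B$ is $(B^*,\pi_B)$, and it can be
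computed fast.

Let $W\subseteq O$. The set $B\cup W$ has the same span as
$(B\setminus B^*)\cup Z\cup(W\setminus B^*)$. Split a $q$-cover of the latter set
into the edges that meet $B\setminus B^*$ and the rest. By \eqref{eq:apart}, it
follows that $B\cup W$ is cheap if and only if, for some $d$, a multiset of at most
$K-\pi_B(d)$ edges $q$-covers $W\setminus B^*$ and covers each $z\in Z$ at least
$q-d(z)$ times. So bags with the same key are equivalent.

Consequently, two entries are equivalent if their sketches have the same shape and
the same sequences of keys. We keep one entry for each such description. The number
of sets $B^*$ is small, and each has at most $(K+2)^{(q+1)^L}$ possible functions
$\pi_B$. Since $(q+1)^L$ and the size of a sketch are small, the logarithm of the
number of descriptions is small. \qed
\end{proof}

\subsection{Algorithm correctness and running time}\label{sec:dp}

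We build tables with three operations, and apply Lemma~\ref{lem:prune} after each.
In the next three lemmas, the computation takes time $2^sn^{O(1)}$ with $s$ small.

\begin{lemma}\label{lem:base}
A table can be computed for any piece with $Y=T$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:list}, with $W=Y$, lists all cuts. This gives a small family
$\mathcal F$ containing every bag of every reduced trunk. Every vertex of $Y$
occurs at a leaf, so by the Helly property each trunk is by itself a tree
decomposition of $G[Y]$. Along a branch, the trace on each $Q_i$ is monotone. So in
a reduced trunk the bag changes at most $\ell|\mathcal F|$ times along a branch.

Enumerate all frames with bags in $\mathcal F$ and at most $\ell|\mathcal F|+2$
nodes per branch. Keep those that are cheap decompositions of $G[Y]$ and contain
$Q_i$ at leaf $i$ for all $i$. By Lemma~\ref{lem:reduce}, they form a table. \qed
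\end{proof}

\begin{lemma}\label{lem:glue}
Let $P=(Y;Q_1,\dots,Q_\ell)$ and $P'=(Y';Q_1',\dots,Q_\ell')$ be pieces. Suppose
that $Q_i'\in\{Q_i,\emptyset\}$ for all $i$ and that $Y\cap Y'$ is the boundary of
$P'$. From tables for $P$ and $P'$, a table can be computed for the piece
$P''=(Y\cup Y';Q_1,\dots,Q_\ell)$.
\end{lemma}

\begin{proof}
An \emph{overlay} of two frames of the same shape is obtained by stretching them to
the same tree and taking the union of the two bags at each node. Every trunk of
$P''$ is an overlay of its restrictions to $Y$ and $Y'$, and these are trunks of
$P$ and $P'$.

Conversely, an overlay of trunks of $P$ and $P'$ is a trunk of $P''$ if its bags
are cheap. To see this, attach to it the remaining parts of both decompositions.
Two adjacent vertices of $Y\cup Y'$ lie together in $Y$ or in $Y'$. A vertex of
$Y\cap Y'$ lies in $Q_i'=Q_i$ for some $i$, so its two subtrees meet at leaf $i$.

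The outsides of the three pieces satisfy $O''\cup Y'\subseteq O$ and
$O''\cup Y\subseteq O'$. So if $B_1\preceq B_2$ in $P$ and $B_1'\preceq B_2'$ in
$P'$, then $B_1\cup B_1'\preceq B_2\cup B_2'$ in $P''$, by replacing one set at a
time. This extends to frames:
\begin{itemize}
\item[$(*)$] If $\cX_1\preceq\cX_2$ in $P$ and $\cX_1'\preceq\cX_2'$ in $P'$, then
for each overlay $\cZ_2$ of $\cX_2$ and $\cX_2'$ there is an overlay
$\cZ_1\preceq\cZ_2$ of $\cX_1$ and $\cX_1'$.
\end{itemize}
Indeed, taking common stretchings twice puts all four frames on one tree. Given the
witnessing stretchings, this takes polynomial time.

The algorithm considers each pair of entries $\cR,\cR'$ of the same shape, one from
each table. It enumerates the overlays of their sketches in which no pair of
positions is repeated on a branch. Such an overlay is given by one monotone lattice
path of small length per branch, so there are at most $2^s$ of them with $s$ small.
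For each such overlay $\cZ_2$, the algorithm uses $(*)$ to find an overlay
$\cZ_1\preceq\cZ_2$ of $\cR$ and $\cR'$. It keeps $\cZ_1$ if all its bags are
cheap.

Now let $\cZ$ be any trunk of $P''$, with restrictions $\cX$ and $\cX'$. Take
entries $\cR\preceq\cX$ and $\cR'\preceq\cX'$. By $(*)$, some overlay $\cZ_2$ of
their sketches satisfies $\cZ_2\preceq\cZ$, and we may remove its repetitions. The
algorithm then finds $\cZ_1\preceq\cZ_2\preceq\cZ$. Taking $W=\emptyset$ in the
definition of $\preceq$ shows that the bags of $\cZ_1$ are cheap, so it is kept.
\qed
\end{proof}

\begin{lemma}\label{lem:release}
Let $P$ and $P^-$ be pieces, where $P^-$ arises from $P$ by replacing one set $Q_i$
by $\emptyset$. From a table for $P$, a table for $P^-$ can be computed.
\end{lemma}

\begin{proof}
For a frame $\cX$, obtain $\cX-i$ by deleting the branch of leaf $i$ except for its
other end. Stretching and $\preceq$ apply equally to these frames with $\ell-1$
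leaves. For each entry $\cR$, form \emph{candidates} in all possible ways as
follows. Subdivide a tree edge of $\cR-i$ by a copy of one of its ends, and attach
to the new node a leaf $i$ with an empty bag. This gives $O(\ell n)$ trunks of
$P^-$ per entry. We show that the candidates form a table.

Let $\cX$ be a trunk of $P^-$. Some node of its decomposition has a bag containing
$Q_i$. Attach a pendant copy to this node, and consider the tree path from the copy
to $\cX-i$, ending at a node $x$. Subdivide a tree edge of $\cX-i$ at $x$ by a copy
of $x$, and reattach the path to that copy. Together with $\cX-i$, the path now
forms a trunk $\cX^+$ of $P$, and $\cX^+-i$ is a stretching of $\cX-i$. Take an
entry $\cR\preceq\cX^+$. Then $\cR-i\preceq\cX-i$. This also holds in $P^-$, whose
outside is contained in that of $P$.

In the common tree that witnesses $\cR-i\preceq\cX-i$, let $z$ be a copy of the
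node at which the deleted branch of $\cX$ was attached. It has degree two. On the
side of $\cX$, attach that branch at $z$. This gives a stretching of $\cX$. On the
side of $\cR$, attach at $z$ an equally long path of empty bags. Up to repeated
entries, this gives a candidate. Since $\emptyset\preceq B$ for all $B$, that
candidate is $\preceq\cX$. \qed
\end{proof}

\begin{lemma}\label{lem:main}
In time $2^{2^{(K+1)^{O(\Delta)}}}n^{O(1)}$, one can find a cheap decomposition of
$H$ or decide that none exists.
\end{lemma}

\begin{proof}
First suppose that we are given a tree decomposition of $H$ with $O(\ell n)$ nodes,
each of whose bags $X_t$ is a union of $K+1$ subsets of edges. Root it, and
duplicate nodes so that each has at most two children. Divide $[\ell]$ into three
blocks of size $K+1$. Going down from the root, give each node a block so that a
node and its children have pairwise different blocks. Let $Y_t$ be the union of the
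bags in the subtree at $t$. Let $P_t$ be the piece on $Y_t$ in which the sets $Q_i$
of the block of $t$ are the $K+1$ parts of $X_t$, and all other $Q_i$ are empty.

We compute a table for each $P_t$, from the leaves upwards. Start with the piece
whose sets $Q_i$ are the parts of the bags of $t$ and its children, each in its own
block, and whose vertex set is the union of these bags. Lemma~\ref{lem:base} gives
its table. Add the pieces of the children one at a time by Lemma~\ref{lem:glue}.
This is allowed because, for a child $t'$, the set $Y_{t'}$ meets the current
vertex set in exactly $X_{t'}$. Then empty the sets in the children's blocks by
Lemma~\ref{lem:release}. Every intermediate tuple is a piece, since its vertex set
is $Y_t$ and its boundary contains $X_t$.

At the root we have $Y_t=V$. Any cheap decomposition of $G$ contains a trunk of the
root piece after nodes are duplicated suitably. So the last table is nonempty
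exactly when a cheap decomposition exists, and each entry stores one.

To supply the initial decomposition we use iterative compression. Let
$V=\{v_1,\dots,v_n\}$, and let $H_j$ have the nonempty traces of the edges on
$\{v_1,\dots,v_j\}$ as its edges. Its degree is at most $\Delta$, and $\rho_q$ is
unchanged on its vertex sets. If $H_j$ has no cheap decomposition, then neither has
$H$. Otherwise, add $v_{j+1}$ to every bag of the decomposition found for $H_j$.
This gives the required initial decomposition of $H_{j+1}$. \qed
\end{proof}

Taking $q=1$ and $K=k$ gives our first result.

\begin{theorem}\label{thm:ghw}
Given a hypergraph $H$ of maximum degree $\Delta$ and an integer $k\ge1$, one can
decide whether $\ghw(H)\le k$, and if so find a decomposition of width at most $k$,
in time $2^{2^{(k+1)^{O(\Delta)}}}n^{O(1)}$.
\end{theorem}

\section{An FPT Algorithm for Fractional Hypertree Width}\label{sec:frac}

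The fractional cover number $\rho^*(B)$ is the minimum of $\sum_ey_e$ over all
$y\ge0$ with $\sum_{e\ni v}y_e\ge1$ for every $v\in B$. In bounded degree, optimal
fractional covers have small support. This is due to F\"uredi~\cite{Fur} and was
used for $\fhw$ in~\cite{GLPR1}. We include the short argument.

\begin{lemma}\label{lem:frac}
Let $k\ge1$ be rational, $q=(\lfloor\Delta k\rfloor!)!$ and $K=\lfloor qk\rfloor$.
Then $\rho^*(B)\le k$ if and only if $\rho_q(B)\le K$.
\end{lemma}

\begin{proof}
Dividing the multiplicities of a $q$-cover by $q$ gives a fractional cover. For the
converse, let $\rho^*(B)\le k$. Take a basic optimal solution $y$ with $s$ nonzero
entries, and an optimal dual solution $x$. By complementary slackness,
$\sum_{v\in e\cap B}x_v=1$ whenever $y_e>0$. Summing over these edges gives
$s\le\Delta\sum_vx_v\le\Delta k$.

The nonzero entries of $y$ solve a nonsingular $s\times s$ system with coefficients
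in $\{0,1\}$ and right-hand sides $1$. Its determinant is at most $s!$ in absolute
value, so it divides $q$. By Cramer's rule $qy$ is integral, and it is a $q$-cover
of size at most $\lfloor qk\rfloor$. \qed
\end{proof}

Lemmas~\ref{lem:main} and~\ref{lem:frac} now give the following.

\begin{theorem}\label{thm:fhw}
There is a computable function $f$ such that, given a hypergraph $H$ of maximum
degree $\Delta$ and a rational $k\ge1$, one can decide whether $\fhw(H)\le k$, and
if so find a decomposition of width at most $k$, in time $f(k,\Delta)\,n^{O(1)}$.
\end{theorem}

\section{Hardness on Graphs}\label{sec:hard}

The proof of Lemma~\ref{lem:sketch} uses the fact that few edges meet a core. A
vertex of high degree, on the other hand, can stay in a long sequence of bags and
be covered by ever-changing edges. We now turn this into a reduction from
\textsc{Set Cover}. Given subsets of $[r]$ and a parameter $p\ge2$, this problem
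asks whether at most $p$ of them cover $[r]$. It is W[2]-hard~\cite{DF}.

\subsection{Tapes}

Following Bousquet et al.~\cite{BDMMP}, we consider tapes whose cells show sets of
letters, and we synchronise them by counting modulo a constant. Each tape has one
head. A \emph{step} moves one head to a neighbouring cell. In our variant, a step
is \emph{legal} if the cells occupied before or after it together show the whole
alphabet. A \emph{run} is a sequence of legal steps that takes all heads from their
first cells to their last cells.

Put $\gamma(0)=\#$, and $\gamma(x)=x\bmod3$ for $x\ge1$. The alphabet is
\[
\Sigma=([p]\times\{\#,0,1,2\})\cup\{\star_0,\star_1\}.
\]
For $a\in[p]$, tape $a$ has one block for each input set. Consecutive blocks are
separated by a cell that shows nothing. The block of a set $S$ has cells
$0,\dots,r$. Its cell $x$ shows $(a,\gamma(x))$, and also $\star_{x\bmod2}$ if
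$x\in S$.

Define vectors $x^0,\dots,x^{rp}\in\{0,\dots,r\}^p$ as follows. The vector $x^0$ is
zero, and $x^s$ arises from $x^{s-1}$ by adding $1$ to the coordinate
$a\equiv s\pmod p$. Put $D_s=\{(a,\gamma(x^s_a)):a\in[p]\}$ for $0\le s\le rp$, and
$D_s=\emptyset$ for all other $s$. One further tape, the \emph{control tape}, has
cells $-1,0,\dots,rp+2$. Its cell $s$ omits the letters of $D_{s-1}\cup D_s$. If
$s=xp$ with $x\in[r]$, it also omits $\star_{x\bmod2}$. It shows all other letters.

\begin{lemma}\label{lem:tape}
If at most $p$ sets cover $[r]$, then there is a run that uses only forward steps.
If there is any run, then at most $p$ sets cover $[r]$.
\end{lemma}

\begin{proof}
We make two observations.

(i) Since $p\ge2$, the letters omitted by both control cells $s$ and $s+1$ are
exactly those of $D_s$. So a step between these cells is legal if and only if the
other heads show $D_s$.

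(ii) Suppose that the control head is on $s\in[rp]$, and that the other heads are
at positions $x^{s-1}$ or $x^s$ within some blocks. These vectors differ in one
coordinate $a$, with values $x-1$ and $x$. The control cell omits two letters of
tape $a$, so among the heads in $[p]$ only head $a$ can move. As $\gamma$ is
injective on any three consecutive integers, it can only move between cells $x-1$
and $x$. This step is legal unless $s=xp$ and $x$ lies in none of the sets of the
occupied blocks.

Given a cover, choose its sets on the $p$ tapes, with repetitions if needed. The
first control cell shows everything, so we can move each head to cell $0$ of its
chosen block. Move the control head to cell $1$, and then alternate the steps of
(ii) and (i) until it reaches $rp+1$. Move it to its last cell, which shows
everything, and bring the other heads to their last cells.

Conversely, take a run. Consider the first arrival of the control head at $rp+1$,
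and its last step from $0$ to $1$ before that. By (i), at the latter step every
other head is on cell $0$ of some block. By (i), (ii) and induction, between these
two steps the heads are at $x^{s-1}$ or $x^s$ in the same blocks whenever the
control head is on $s$. At the end they are at $x^{rp}$. So for each $x\in[r]$, the
step from $x^{xp-1}$ to $x^{xp}$ is made with the control head on $xp$. By (ii),
the sets of these blocks cover $[r]$. \qed
\end{proof}

\subsection{The graph}

Give each cell one private vertex for each letter of $\Sigma$, and two
\emph{joints}, a left one and a right one. Identify the right joint of each cell
with the left joint of the next cell on its tape. These are the \emph{tape
vertices}. Each cell has $\mu=|\Sigma|+2$ of them. Consecutive cells share one
vertex, and other cells share none. Put
\[
k=(p+2)\mu-1=O(p^2).
\]

Add one \emph{hub} for each letter, and one further hub $o$. If a cell shows a
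letter, join its private vertex for that letter to the hub of the letter. Join
every other tape vertex to $o$.

Call the following sets \emph{tied}: the union of any two consecutive cells, the
set of all hubs and all first cells, and the set of all hubs and all last cells.
For every two vertices $u,v$ of a tied set, add $k+1$ \emph{connectors}, each
adjacent to $u$ and $v$ only. This is the usual way of forcing two vertices into
one bag~\cite{Bod}. Let $H$ be the resulting simple graph. It is constructed in
polynomial time.

\begin{lemma}\label{lem:graph}
If there is a run that uses only forward steps, then $\ghw(H)\le k$. If
$\fhw(H)\le k$, then there is a run.
\end{lemma}

\begin{proof}
Given a forward run, form a path with one bag for each step. The bag holds all hubs
and the $p+2$ cells occupied before or after the step. It has exactly $k$ tape
vertices. Their $k$ edges to the hubs cover the bag, because the step is legal and
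the joints are adjacent to $o$. Each vertex occurs in consecutive bags, and every
tied set lies in a bag. For each connector $y$ of $u,v$, attach a bag $\{u,v,y\}$
to a bag containing $u$ and $v$. Two edges cover it. Thus $\ghw(H)\le k$.

Now take a decomposition of fractional width at most $k$. No bag contains $k+1$
pairwise nonadjacent vertices. Two vertices of a tied set must share a bag, since
otherwise some adhesion would contain all their $k+1$ connectors. By the Helly
property, every tied set lies in a bag. Consider the tree path from a bag
containing the hubs and first cells to a bag containing the hubs and last cells.
Every bag on it contains all hubs.

Each adhesion on this path contains a whole cell of every tape. Otherwise, pick a
vertex outside the adhesion from each cell of some tape. Consecutive picks share a
bag, so all picks occur on only one side of the tree edge, and on the same side.
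But the first and last picks occur on opposite sides.

In each adhesion, choose one whole cell per tape as a configuration of the heads.
Put the initial configuration before this sequence and the final one after it. Two
consecutive configurations lie in a common bag. The tape vertices are pairwise
nonadjacent, so the two configurations together have at most
$k=(p+1)\mu+(\mu-1)$ of them. Hence they are equal or differ by one step. In the
second case they have exactly $k$ tape vertices. If some letter were not shown, its
hub and these $k$ vertices would be pairwise nonadjacent in one bag. So every step
is legal, and we have a run. \qed
\end{proof}

Since $\fhw(H)\le\ghw(H)$, Lemmas~\ref{lem:tape} and~\ref{lem:graph} give the
following.

\begin{theorem}\label{thm:hard}
Deciding $\ghw(H)\le k$ and deciding $\fhw(H)\le k$ are W[2]-hard with parameter
$k$, even when $H$ is a simple graph.
\end{theorem}

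If $d=0$ or $(c,d)=(1,1)$, then the $(c,d)$-hypergraphs have bounded degree. In
every other case they include all simple graphs. Theorems~\ref{thm:ghw},
\ref{thm:fhw} and~\ref{thm:hard} therefore cover all cases.

\begin{corollary}
Fix $c\ge1$ and $d\ge0$. On $(c,d)$-hypergraphs, deciding $\ghw(H)\le k$ and
deciding $\fhw(H)\le k$ are FPT in $k$ if $d=0$ or $(c,d)=(1,1)$, and W[2]-hard
otherwise.
\end{corollary}

\section{Conclusions and Future Work}\label{sec:end}

Of the two extra parameters in~\cite{LRU}, the rank can be removed and, unless
$\mathrm{FPT}=\mathrm{W[2]}$, the degree cannot. Among the classes of
$(c,d)$-hypergraphs, this answers the question of~\cite{GLPR2} completely. Large
edges turn out to be harmless, because the graded thresholds of~\cite{PRS} bound
both the information carried by a bag and the number of fronts at a boundary.

Our algorithm does not handle ordinary hypertree width~\cite{GLS}, whose definition
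also constrains the covering edges, and we leave its complexity in bounded degree
open. The dependence on the parameters is large, especially for $\fhw$. It would be
interesting to know whether $2^{k^{O(1)}}n^{O(1)}$ time is possible for every fixed
$\Delta$. Finally, our reduction produces only a small additive gap, so it does not
exclude an FPT approximation scheme on graphs.

\end{document}
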